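\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vp}{\vec\varphi}
\newcommand{\vs}{\vec\psi}
\newcommand{\bas}[1]{\cE_{\mathrm{#1}}}
\newcommand{\quo}[1]{\widetilde{\cE}_{\mathrm{#1}}}
\DeclareMathOperator{\supp}{supp}

\title{Short proofs in the functional analytic theory\\ of Colombeau algebras}
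\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of E.~A.~Nigsch's sheaf theorem for the basic space of Colombeau algebras and of his description of the simplified algebra. The first rests on the fact that a local element vanishes along all localizing sequences of kernels exactly if it is locally zero. The second rests on interpolation in one real variable. Three clauses of the original statements fail as printed; for these we give counterexamples and prove corrected versions.
\end{abstract}

\section{Introduction}

This article simplifies the proofs of the two principal theorems of \cite{N}: the sheaf theorem \cite[Theorem 19]{N} and the comparison with the simplified Colombeau algebra \cite[Theorem 27]{N}. We take the definitions from \cite{N} but use none of its results.

Colombeau algebras are differential algebras which contain the distributions and preserve the product of smooth functions; see \cite{GKOS}. Nigsch derives several of them from one \emph{basic space}, consisting of the smooth maps from smoothing kernels to smooth functions. His sheaf theorem says that the \emph{local} maps form a sheaf once those vanishing along all \emph{localizing} sequences of kernels are factored out. His comparison theorem says that testing on one particular sequence of kernels gives the simplified algebra $\cG^s$.

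The proof of the sheaf theorem in \cite{N} passes through a second sheaf, formed by classes of localizing sequences. These are restricted, glued and extended, and evaluation on them is shown to respect restriction \cite[Theorem 13, Propositions 14 and 17, Corollary 15, Lemma 18]{N}. The later abstract treatment \cite{DN} follows the same route; for sheaf properties in a larger basic space see also \cite{GN}. The proof of the comparison theorem uses the existence of smooth bump functions on $\cD(\Omega)$. Our changes are as follows.
\begin{enumerate}[($i$)]
\item We show that the maps being factored out are just the locally zero ones (Lemma \ref{key}). The second sheaf and the five auxiliary results just cited are then unnecessary. The presheaf structure and the uniqueness axiom become immediate, and gluing is checked by one exact identity, with no sequences involved (Theorem \ref{sheaf}).
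\item An explicit quadratic form reduces the comparison with $\cG^s$ to interpolation on the real line (Theorem \ref{simplified}).
\item We correct three clauses which cannot be proved as printed. Point-independent elements need not glue over a disconnected set (Example \ref{expi}). The pullback to the basic space of $\cG^s$ misses finitely many initial terms for certain mollifiers, and derivatives cannot be computed on arbitrary representatives (Example \ref{exs}). Everything else in the two theorems is proved as stated in \cite{N}.
\end{enumerate}

The closest earlier argument is in \cite[Section 3]{NA}. There Nigsch proves the sheaf property of a different quotient, whose ideal is given from the outset by estimates on small neighborhoods. Our formula \eqref{glue} is a variant of the gluing formulas of \cite{N,NA}, and we verify it on small neighborhoods as in \cite{NA}. The additional ingredient is Lemma \ref{key}, which makes this kind of argument available for the quotient of \cite{N}. In Section \ref{secs}, the idea of separating the test kernels by their size at one point is taken from \cite{N}. Growth conditions on differentials are a known way of making derivatives well-defined \cite{NV,DN}, and we use a first-order version of them.

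\section{Notation}

$\Omega,U,V,W$ are open subsets of $\bR^n$, $B_r(x)$ is the open ball of radius $r$ at $x$, and square brackets denote equivalence classes. The space of smoothing kernels and the basic space are
\[ \SK(U) := C^\infty(U,\cD(U)),\qquad \cE(U) := C^\infty(\SK(U),C^\infty(U)), \]
where $\SK(U)$ has the topology of locally uniform convergence of all derivatives. For $V\subseteq U$ we regard $\cD(V\times V)$ as a subspace of $\SK(V)$ and, extending by zero, of $\SK(U)$. For functions $\chi,\theta$ we set
\[ (\chi\vp)(x) := \chi(x)\vp(x),\qquad ((\theta\otimes\theta)\vp)(x)(y) := \theta(x)\theta(y)\vp(x)(y). \]
The members of a compact subset of $\cD(V)$ are supported in a common compact set. Hence $\chi\vp\in\cD(V\times V)$ for $\chi\in\cD(V)$ and $\vp\in\SK(V)$.

As in \cite{KM}, a map is smooth if it takes smooth curves to smooth curves, and $\ud$ denotes the differential. Continuous linear and bilinear maps are smooth. By the exponential law \cite[3.12]{KM}, a curve $\gamma$ in $C^\infty(U)$ or $\SK(U)$ is smooth if and only if $(t,x)\mapsto\gamma(t)(x)$ is smooth. In particular, smoothness of a map into $C^\infty(U)$ can be checked locally on $U$.

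\section{Sheaf properties}

We recall the notions of \cite[Definitions 3, 12 and 16]{N}.

\begin{definition}
An element $R\in\cE(U)$ is
\begin{compactenum}[($i$)]
\item \emph{local} if $\vp|_W=\vs|_W$ implies $R(\vp)|_W=R(\vs)|_W$,
\item \emph{point-local} if $\vp(x)=\vs(x)$ implies $R(\vp)(x)=R(\vs)(x)$,
\item \emph{point-independent} if $\vp(x)=\vs(y)$ implies $R(\vp)(x)=R(\vs)(y)$,
\end{compactenum}
for all $\vp,\vs\in\SK(U)$, open $W\subseteq U$ and $x,y\in U$. This defines the spaces $\bas{loc}(U)\supseteq\bas{ploc}(U)\supseteq\bas{pi}(U)$.
\end{definition}

The restriction of $R\in\bas{loc}(U)$ to $V\subseteq U$ is given by
\[ R|_V(\vp)(x) := R(\chi\vp)(x)\qquad(\vp\in\SK(V),\ x\in V), \]
where $\chi\in\cD(V)$ equals $1$ near $x$; this is the restriction used in \cite{N}. By locality the choice of $\chi$ is irrelevant. One $\chi$ serves for all points near $x$, and $\vp\mapsto\chi\vp$ is continuous and linear, so $R|_V\in\cE(V)$. As $\chi\vp=\vp$ near $x$, each of the three properties above passes from $R$ to $R|_V$.

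For $\vp\in\cD(V\times V)$ we have $R|_V(\vp)=R(\vp)|_V$, and a local element of $\cE(V)$ is determined by its values on these kernels. Thus restriction is transitive, and for local $R,R'$ defined on open sets containing $V$,
\begin{equation}\label{test}
R|_V=R'|_V\iff R(\vp)=R'(\vp)\text{ on $V$ for all }\vp\in\cD(V\times V).
\end{equation}

\begin{definition}\label{defN}
A sequence $(\vp_k)_k$ in $\SK(U)$ is \emph{localizing} if each point of $U$ has a neighborhood $W$ such that
\[ \forall r>0\ \exists k_0\ \forall k\ge k_0\ \forall x\in W:\quad\supp\vp_k(x)\subseteq\overline{B_r(x)}. \]
Let $\cN(U)$ consist of those $R\in\bas{loc}(U)$ such that, for every localizing sequence $(\vp_k)_k$, each point of $U$ has a neighborhood on which $R(\vp_k)$ vanishes for all large $k$. We set $\quo{loc}(U):=\bas{loc}(U)/\cN(U)$ and write $\quo{ploc}(U)$ and $\quo{pi}(U)$ for the images of $\bas{ploc}(U)$ and $\bas{pi}(U)$ in this quotient.\footnote{The last two spaces are printed without tildes in \cite[Theorem 19]{N}. The quotients are meant, as \cite[Example 9]{N} makes clear.}
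\end{definition}

The sequences can be eliminated from this definition.

\begin{lemma}\label{key}
$R\in\bas{loc}(U)$ lies in $\cN(U)$ if and only if each $x\in U$ has an open neighborhood $V\subseteq U$ with $R|_V=0$.
\end{lemma}

\begin{proof}
Suppose that $x$ has no such neighborhood, and take balls $V_k:=B_{r/k}(x)\subseteq U$. By \eqref{test} there are $\vp_k\in\cD(V_k\times V_k)$ and $x_k\in V_k$ with $R(\vp_k)(x_k)\ne0$. The sequence $(\vp_k)_k$ is localizing, since $\supp\vp_k(x')\subseteq B_{2r/k}(x')$ for every $x'\in U$. As $x_k\to x$, we obtain $R\notin\cN(U)$.

Conversely, let $x\in V$ with $R|_V=0$, and let $(\vp_k)_k$ be localizing. For small $r$ we have $\overline{B_{2r}(x)}\subseteq V$, and for large $k$ all $\vp_k(x')$ with $x'\in B_r(x)$ are supported in this closed ball. Take $\chi\in\cD(B_r(x))$ equal to $1$ on an open set $W\ni x$. For large $k$ we then have $\chi\vp_k\in\cD(V\times V)$, so $R(\vp_k)|_W=R(\chi\vp_k)|_W=0$ by \eqref{test}.
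\end{proof}

\begin{theorem}\label{sheaf}
$\quo{loc}$ and $\quo{ploc}$ are sheaves of vector spaces on $\Omega$.
\end{theorem}

\begin{proof}
Being locally zero is preserved by restriction and can be checked on an open cover. By Lemma \ref{key}, restriction therefore descends to the quotients, and the uniqueness axiom holds.

For gluing, let $U=\bigcup_\lambda U_\lambda$ and let the classes $[R_\lambda]\in\quo{loc}(U_\lambda)$ agree on overlaps. Take a locally finite partition of unity $(\chi_j)_{j\in\bN}$ on $U$ with $\chi_j\in\cD(U_{\lambda(j)})$, and $\theta_j\in\cD(U_{\lambda(j)})$ equal to $1$ near $\supp\chi_j$. Write $R_j:=R_{\lambda(j)}$ and set
\begin{equation}\label{glue}
R(\vp):=\sum_j\chi_j\cdot R_j\bigl((\theta_j\otimes\theta_j)\vp\bigr)\qquad(\vp\in\SK(U)).
\end{equation}
The sum is locally finite on $U$, and multiplication by $\theta_j\otimes\theta_j$ is a continuous linear map $\SK(U)\to\SK(U_{\lambda(j)})$ acting pointwise. So $R$ is smooth and local, and it is point-local if all $R_\lambda$ are.

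Each $x\in U_\mu$ has an open neighborhood $V\subseteq U_\mu$ such that for every $j$
\begin{equation}\label{alt}
\chi_j|_V=0\qquad\text{or}\qquad\bigl(\theta_j|_V=1\ \text{ and }\ R_j|_V=R_\mu|_V\bigr).
\end{equation}
Indeed, local finiteness gives the first alternative simultaneously for all $j$ with $x\notin\supp\chi_j$, and Lemma \ref{key} gives the second for the finitely many other $j$. For $\vp\in\cD(V\times V)$ it follows that
\[ R(\vp)=\sum_j\chi_j\cdot R_\mu(\vp)=R_\mu(\vp)\quad\text{on }V. \]
Hence $R|_V=R_\mu|_V$ by \eqref{test}, and $[R]|_{U_\mu}=[R_\mu]$ by Lemma \ref{key}.
\end{proof}

The same conclusion is asserted for $\quo{pi}$ in \cite{N}. However, multiplication by $\chi_j$ destroys point-independence, and there is an actual obstruction. The zero sequence is localizing, so the function $R(0)$ depends only on $[R]$. It is compatible with restriction, and it is constant if $R$ is point-independent.

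\begin{example}\label{expi}
Let $U_0,U_1$ be disjoint balls and let $R_i\in\bas{pi}(U_i)$ be the constant $i$. An element $R$ gluing their classes has $R(0)=i$ on $U_i$, so it is not point-independent. Hence $\quo{pi}$ is not a sheaf.
\end{example}

This is the only obstruction.

\begin{theorem}\label{pi}
The presheaf $\quo{pi}$ satisfies the uniqueness axiom. Let $U$ be the union of nonempty open sets $U_\lambda$. Classes $[R_\lambda]\in\quo{pi}(U_\lambda)$ which agree on overlaps glue to an element of $\quo{pi}(U)$ if and only if the constants $R_\lambda(0)$ all coincide. This always holds if $U$ is connected.
\end{theorem}

\begin{proof}
Uniqueness is inherited from $\quo{loc}$. By the observation above, the $R_\lambda(0)$ define a locally constant function on $U$, which is constant if $U$ is connected or if the classes glue. Assume now that it is a constant $a$.

We have $R_\lambda(\vp)=S_\lambda\circ\vp$ with $S_\lambda\colon\cD(U_\lambda)\to\bC$ smooth: let $S_\lambda(\varphi)$ be the constant value of $R_\lambda$ on the kernel $x\mapsto\varphi$. With $\chi_j,\theta_j$ as before, $S_j:=S_{\lambda(j)}$, $s_0:=0$ and $s_j:=\chi_1+\dots+\chi_j$, set
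\[ S(\varphi):=a+\sum_j\bigl(S_j(\theta_js_j\varphi)-S_j(\theta_js_{j-1}\varphi)\bigr)\qquad(\varphi\in\cD(U)). \]
The $j$th term vanishes if $\chi_j\varphi=0$, so only finitely many terms contribute on a compact piece of a smooth curve. Thus $S$ is smooth, and by the exponential law $R(\vp):=S\circ\vp$ defines an element of $\bas{pi}(U)$.

Let $V\subseteq U_\mu$ be as in \eqref{alt} and $\varphi\in\cD(V)$. The $j$th term equals $S_\mu(s_j\varphi)-S_\mu(s_{j-1}\varphi)$: in the first alternative both expressions vanish, and in the second $\theta_j\varphi=\varphi$ and $S_j=S_\mu$ on $\cD(V)$. Since $s_j\varphi=\varphi$ for large $j$, the sum telescopes to
\[ S(\varphi)=a+S_\mu(\varphi)-S_\mu(0)=S_\mu(\varphi). \]
Hence $R|_V=R_\mu|_V$, and $[R]|_{U_\mu}=[R_\mu]$ by Lemma \ref{key}.
\end{proof}

\section{Simplified Colombeau algebras}\label{secs}

Let $\Omega\ne\emptyset$. A sequence $(v_k)_k$ in a locally convex space is \emph{moderate} if for every continuous seminorm $p$ we have $p(v_k)=O(k^N)$ for some $N$, and \emph{negligible} if $p(v_k)=O(k^{-m})$ for all $p$ and $m$. The algebra $\cG^s(\Omega)$ is the quotient of the moderate by the negligible sequences in $\cE^s(\Omega):=C^\infty(\Omega)^{\bN}$, with termwise partial derivatives $\D^s_i$.

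Fix a mollifier $\rho\in\cS(\bR^n)$, with integral $1$ and all higher moments zero, and put $\rho_k(z):=k^n\rho(kz)$. The embeddings of $\cD'(\Omega)$ and $C^\infty(\Omega)$ into $\cG^s(\Omega)$ are given by the moderate sequences $\iota^su:=(u\circ\vs_k)_k$ and $\sigma^sf:=(f)_k$ \cite[Section 1.2]{GKOS}, where
\[ \vs_k(x)(y):=\kappa(x)(y)\,\rho_k(x-y),\qquad\kappa(x)(y):=\sum_j\chi_j(x)\theta_j(y). \]
Here $(\chi_j)_j$ is a locally finite partition of unity in $\cD(\Omega)$ and $\theta_j\in\cD(\Omega)$ equals $1$ near $\supp\chi_j$. Theorem \ref{simplified} only uses that $\kappa\in\SK(\Omega)$ equals $1$ near the diagonal.

On $\cE(\Omega)$ one has $(\iota u)(\vp):=u\circ\vp$, $(\sigma f)(\vp):=f$ and
\begin{equation}\label{deriv}
(\D_iR)(\vp):=\partial_i(R(\vp))-\ud R(\vp)(\Lie_i\vp),\qquad\Lie_i:=\partial_{x_i}+\partial_{y_i}.
\end{equation}
Define $F^*\colon\cE(\Omega)\to\cE^s(\Omega)$ by $F^*R:=(R(\vs_k))_k$. One calls $R$ \emph{$\cG^s$-moderate} or \emph{$\cG^s$-negligible} if $F^*R$ is moderate or negligible, and denotes the resulting quotient by $\cG(\Omega)$. Part (ii) of \cite[Theorem 27]{N} restates this definition.

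The treatment of derivatives in \cite{N} relies on the vanishing of $\Lie_i\vs_k$, which fails in general, and $\D_i$ need not preserve moderateness (Example \ref{exs}). We leave $\cG(\Omega)$ and \eqref{deriv} unchanged, but specify which representatives may be differentiated.

\begin{definition}
A $\cG^s$-moderate $R$ is \emph{stable} if $(\ud R(\vs_k)(v_k))_k$ is negligible for every negligible sequence $(v_k)_k$ in $\SK(\Omega)$.
\end{definition}

The maps $\iota u$ are stable because they are continuous and linear, and the $\sigma f$ because they are constant. Sums and, by the Leibniz rule, products of stable elements are stable.

\begin{theorem}\label{simplified}
\begin{enumerate}[($i$)]
\item $F^*$ is surjective if and only if the $\vs_k$ are pairwise distinct. This holds whenever $0\in\supp\rho$.
\item For every mollifier, $F^*$ induces an algebra isomorphism $\cG(\Omega)\cong\cG^s(\Omega)$ which commutes with the embeddings.
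\item Every class in $\cG(\Omega)$ has a stable representative. The rule $\D_i[R]:=[\D_iR]$ for stable $R$ is well-defined, and the isomorphism carries $\D_i$ to $\D_i^s$. If $\Lie_i\vs_k=0$ for all $k$, any representative may be used.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a closed ball $B=\overline{B_r(x_0)}\subseteq\Omega$ on which $\kappa(x_0)=1$. The quadratic form $q(\vp):=\int_B|\vp(x_0)(y)|^2\,\ud y$ is continuous and smooth, and
\[ t_k:=q(\vs_k)=k^nI_k,\qquad I_k:=\int_{|z|\le kr}|\rho(z)|^2\,\ud z. \]
Let $k_0$ be the first index with $c:=I_{k_0}>0$. As $I_k$ is nondecreasing, $t_k\ge c$ and $t_{k+1}-t_k\ge c$ for $k\ge k_0$. Take $b\in\cD((-c/2,c/2))$ equal to $1$ near $0$. Given $(f_k)_k\in\cE^s(\Omega)$, set
\begin{equation}\label{interp}
R(\vp):=\sum_{k\ge k_0}b(q(\vp)-t_k)\,f_k.
\end{equation}
This is $q$ followed by a smooth curve in $C^\infty(\Omega)$, so $R\in\cE(\Omega)$. For $k\ge k_0$ it is constantly equal to $f_k$ near $\vs_k$, and $R(\vs_k)=0$ for $k<k_0$.

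(i) Distinctness is clearly necessary. If $0\in\supp\rho$ then $k_0=1$, and \eqref{interp} already gives surjectivity. In general, if the $\vs_k$ are distinct, choose multiples $\ell_{kl}$ of point evaluations on $\Omega\times\Omega$ with $\ell_{kl}(\vs_k-\vs_l)=1$ for $k\ne l$. Adding to $R$ the Lagrange term
\[ b(q(\vp))\sum_{k<k_0}f_k\prod_{l<k_0,\ l\ne k}\ell_{kl}(\vp-\vs_l) \]
supplies the values $f_k$ for $k<k_0$ and leaves the others unchanged.

(ii) $F^*$ is an algebra homomorphism with $F^*\iota=\iota^s$ and $F^*\sigma=\sigma^s$. The induced map is injective by definition. It is surjective by \eqref{interp}, since finitely many terms do not affect a class.

(iii) By (ii), each class has a representative of the form \eqref{interp}. This is stable because $\ud R(\vs_k)=0$ for $k\ge k_0$. Next,
\begin{equation}\label{Lpsi}
(\Lie_i\vs_k)(x)(y)=(\Lie_i\kappa)(x)(y)\,\rho_k(x-y).
\end{equation}
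For $x$ in a compact set, $(\Lie_i\kappa)(x)$ is supported in a fixed compact set and at distance at least some $\delta>0$ from $x$. On $|z|\ge\delta$ every derivative of $\rho_k$ is uniformly $O(k^{-m})$ for all $m$. Hence $(\Lie_i\vs_k)_k$ is negligible in $\SK(\Omega)$. By \eqref{deriv},
\[ \D_i^sF^*R-F^*\D_iR=\bigl(\ud R(\vs_k)(\Lie_i\vs_k)\bigr)_k. \]
The right side is negligible if $R$ is stable, and zero if all $\Lie_i\vs_k$ vanish. In either case $\D_iR$ is $\cG^s$-moderate and $[F^*\D_iR]=\D_i^s[F^*R]$, which together with (ii) proves the claim.
\end{proof}

Neither of the qualifications in (i) and (iii) can be dropped.

\begin{example}\label{exs}
\begin{asparaenum}[($i$)]
\item By Dur\'an's theorem \cite{D}, every complex sequence is the moment sequence of some $h\in\cS(\bR)$ supported in $[0,\infty)$. Take $\int t^mh(t)\,\ud t=(-2)^m$ for $m\ge0$. By the binomial theorem $\rho:=h(\cdot-2)$ is a mollifier, and it is supported in $[2,\infty)$. On $\Omega=(0,1)$ we get $\vs_1=\vs_2=0$, so $F^*$ is not surjective.

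\item Let $\Omega=\bR$ and let the Fourier transform of $\rho$ be a test function equal to $1$ near $0$. Then $\rho$ is real analytic, so its zeros are isolated and $k_0=1$. We have $\Lie_1\kappa\ne0$ for every choice of the $\chi_j,\theta_j$. Otherwise the $\kappa(x)$, $|x|\le1$, would be distinct translates of a nonzero test function, hence linearly independent, although they lie in the span of finitely many $\theta_j$. By \eqref{Lpsi}, $\Lie_1\vs_k\ne0$ for every $k$. Choose multiples $\ell_k$ of point evaluations with $\ell_k(\Lie_1\vs_k)=e^k$. The locally finite sum
\[ R(\vp):=\sum_kb(q(\vp)-t_k)\,\ell_k(\vp-\vs_k)\in\bC\subseteq C^\infty(\bR) \]
defines an element of $\cE(\bR)$ with $F^*R=0$ and $F^*\D_1R=(-e^k)_k$. So $R$ is $\cG^s$-negligible, while $\D_1R$ is not even $\cG^s$-moderate.
\end{asparaenum}
\end{example}

\section{Conclusion}

By Lemma \ref{key}, the quotient map $\bas{loc}\to\quo{loc}$ is bijective on stalks. Theorem \ref{sheaf} thus identifies $\quo{loc}$ as the sheafification of $\bas{loc}$, and likewise for point-local elements. This explains why no sheaf of kernel sequences is needed for the sheaf theorem. The lemma concerns exact vanishing along all localizing sequences, and we make no corresponding claim for quotients defined by asymptotic estimates on smaller classes of test objects.

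\end{document}
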